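\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{proposition*}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ep}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title[Limit laws of a recurrent walk in random environment]
{All the limit laws of a recurrent walk in a one dimensional random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A recurrent random walk in an i.i.d.\ environment on $\ZZ$ is known to have a limit law when its potential is attracted to a strictly stable process. We solve the converse problem, assuming nothing about moments, tails or the norming sequence. A limit law exists if and only if the potential is attracted to a non-monotone strictly stable process, or its steps have slowly varying balanced tails, or it leaves large intervals on one fixed side with probability tending to one. We list all the limit laws and find the domain of attraction of each. In particular, a finite variance is necessary for Sinai's theorem. The main step is a rigidity theorem for L\'evy processes whose slopes have, up to scale, the same length distributions at every height.
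\end{abstract}

\maketitle

\section{Introduction}

Let $(\omega_x)_{x\in\ZZ}$ be i.i.d.\ random variables with values in $(0,1)$. Given these, let $(X_n)_{n\ge0}$ be the Markov chain that starts at $0$ and steps from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise. We write $\PP$ for the joint (annealed) law and $\Rightarrow$ for convergence in distribution. The potential $V:\ZZ\to\mathbb R$ is given by
\[
V(0)=0,\qquad V(x)-V(x-1)=\xi_x:=\log\frac{1-\omega_x}{\omega_x}.
\]
Put $\xi:=\xi_1$ and $S_n:=V(n)$ for $n\ge0$. Our only standing assumption is that $X$ is recurrent and is not the simple symmetric walk. By Solomon's theorem \cite{So}, this means that
\[
\limsup_{n\to\infty} S_n=+\infty,\qquad \liminf_{n\to\infty} S_n=-\infty\qquad\text{a.s.}
\]

The following goes back to Sinai \cite{Si} in the Brownian case, and to Schumacher \cite{Sc} and Kawazu, Tamura and Tanaka \cite{KTT1,KTT2} in general. The side hypotheses vary with the source, and the statement is reproved below.

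\begin{fact}
Suppose that $S_n/c_n\Rightarrow Y_1$, where $Y$ is a non-monotone strictly stable process. Then for suitable $a_n$, the variable $X_n/a_n$ converges in distribution to the bottom $b_1(Y)$ of the valley of depth one around the origin of the two sided version of $Y$.
\end{fact}

For sums of i.i.d.\ variables, the classical theory says which limit laws can occur and which distributions are attracted to each. We answer the same two questions for $X$.

For $h>0$, let $\tau_h^+$ be the first time at which $S$ is at least $h$ above its running minimum, and $\tau_h^-$ the first time at which it is at least $h$ below its running maximum. Set
\[
m(h):=\EE\tau_h^++\EE\tau_h^-,\qquad p(h):=\PP\big(S\text{ leaves }(-h,h)\text{ upwards}\big).
\]

\begin{theorem*}
There are constants $a_n>0$ such that $X_n/a_n$ converges in distribution to a law other than $\delta_0$ if and only if one of the following holds.
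\begin{enumerate}
\item[(a)] For some $c_n>0$ we have $S_n/c_n\Rightarrow Y_1$, where $Y$ is a strictly stable process with index $\alpha\in(0,2]$ and $\rho:=\PP(Y_1>0)\in(0,1)$.
\item[(b)] $\PP(|\xi|>x)$ is slowly varying at infinity, and $\PP(\xi>x)/\PP(|\xi|>x)\to\rho\in(0,1)$.
\item[(c)] $p(h)\to\rho\in\{0,1\}$ as $h\to\infty$.
\end{enumerate}
In each case $a_n/m(\log n)$ has a limit in $(0,\infty)$, and $X_n/m(\log n)$ converges to a law with density
\begin{equation}\label{dens}
f(x)=\begin{cases}\PP(\ell^+>-x)&\text{for }x<0,\\ \PP(\ell^->x)&\text{for }x>0.\end{cases}
\end{equation}
In case \textup{(a)}, $\ell^+$ and $\ell^-$ are the lengths of an upward and a downward $1$-slope of $Y$, divided by the sum of their means. In cases \textup{(b)} and \textup{(c)}, for $z\ge0$,
\begin{equation}\label{zero}
\EE e^{-z\ell^+}=\frac{(1+\rho(1-\rho)z)^{1-2\rho}}{1+\rho z},\qquad
\EE e^{-z\ell^-}=\frac{(1+\rho(1-\rho)z)^{2\rho-1}}{1+(1-\rho)z}.
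\end{equation}
Two environments have the same limit law if and only if they fall under the same case with the same parameters.
\end{theorem*}

Slopes are defined in the next section. One consequence is a converse to the theorems of Sinai and of Kesten and Golosov.

\begin{corollary*}
\textup{(i)} Some normalization of $X_n$ converges to the Kesten--Golosov law, that is, to the law of $b_1$ for Brownian motion, if and only if $\EE\xi=0$ and $\EE(\xi^2;|\xi|\le x)$ is slowly varying.

\textup{(ii)} For $\alpha>0$, $X_n/(\log n)^\alpha$ converges to a law that charges both open half-lines if and only if \textup{(a)} holds with $c_n=n^{1/\alpha}$. For $\alpha=2$ the condition is $\EE\xi=0$ and $\EE\xi^2<\infty$.
\end{corollary*}

\begin{remark}
The laws \eqref{zero} give mass $\rho^2(3-2\rho)$ to $(-\infty,0)$. In case (c) the limit is a standard exponential variable or its negative, although the walk is recurrent. An example with $\rho=1$ is $\EE\xi=0$, $\xi\le1$, $\PP(\xi<-x)\sim 1/(x\log^2x)$. On the other hand, if $\PP(\xi=2^k)=\PP(\xi=-2^k)=2^{-k-1}$ for $k\ge1$, then none of (a), (b), (c) holds, and no normalization gives a limit law other than $\delta_0$.
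\end{remark}

\begin{remark}
We assume convergence of one dimensional marginals only, and the norming is arbitrary. So Lamperti's argument for self-similarity is not available. The hypothesis speaks only of lengths, and it is unchanged if the height $h$ is reparametrized. The difficulty is to recover the linear scale of heights from lengths. We recover it from the Laurent expansion of a Laplace transform at the principal Dirichlet eigenvalue of an interval.
\end{remark}

The limit law in Fact 1 was computed by Kesten \cite{Ke} and Golosov \cite{Go2} for Brownian motion, by Tanaka \cite{Ta} for symmetric stable processes, and by Cheliotis \cite{Ch} for spectrally one-sided ones. These laws also govern the corresponding diffusions \cite{Br,Sc}. Singh \cite{Sn} studied the almost sure behavior under (a), and Devulder \cite{De} proved a local limit theorem in Sinai's setting. All of these works assume convergence of the potential, and we know of no earlier converse. The closest analogue is the converse part of the Darling--Kac theorem \cite{DK}. Exit probabilities such as those in (c) were studied by Kesten and Maller \cite{KM}.

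Three ingredients come from earlier work. The description \eqref{dens} through slopes is that of Cheliotis \cite{Ch}, which builds on Neveu and Pitman \cite{NP} and was adapted to walks in \cite{De}. The comparison of $X$ with the bottom of a valley follows the scheme of Sinai and of Golosov \cite{Go1}. The differential system and the factorization of the range in Lemma \ref{ode} are forms of identities of Fourati \cite{Fo1,Fo2}. We prove the versions that we use.

\section{Preliminaries}

\subsection{Definition of the point $b_h$}\label{defb}
Fix $h>0$. A pair $i<j$ is a \textbf{rise} if $V(j)-V(i)\ge h$, and a \textbf{fall} if $V(i)-V(j)\ge h$. Breaking ties as in \cite{De}, we call $x$ an \textbf{$h$-minimum} if there are $i<x<j$ with $V(i),V(j)\ge V(x)+h$, with $V>V(x)$ on $[i,x)$, and with $V\ge V(x)$ on $(x,j]$. The \textbf{$h$-maxima} are the $h$-minima of $-V$. By ergodicity, both sets are unbounded in both directions.

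Let $x$ be an $h$-minimum and $j>x$ the first point with $V(j)\ge V(x)+h$. Follow $V$ from $j$ until a fall is completed, and let $M$ be the first point where the maximum over this stretch is attained. Then $M$ is an $h$-maximum, $[x,M]$ contains no fall, and $V(x)\le V\le V(M)$ on $[x,M]$. Hence $(x,M)$ contains no $h$-extremum. We call $[x,M]$ an \textbf{upward slope}. \textbf{Downward slopes} are obtained in the same way from $-V$, and the two kinds alternate.

A point $y$ \emph{belongs} to the slope $[x,x']$ if $x\le y<x'$. Note that two points belonging to upward slopes belong to the same one exactly when there is no fall between them.

\begin{definition}
$b_h$ is the endpoint that is an $h$-minimum of the slope to which $0$ belongs. Thus $b_h\le0$ if and only if that slope is upward.
\end{definition}

Let $\sigma_h^+$ be the first time at which $S$ attains its minimum over $[0,\tau_h^+]$, and define $\sigma_h^-$ likewise from $-S$. Splitting at strict ladder epochs shows that $\sigma_h^\pm$ and $\tau_h^\pm-\sigma_h^\pm$ are independent. Put
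\[
\ell_h^\pm:=(\tau_h^\pm-\sigma_h^\pm)+\tilde\sigma_h^\mp ,
\]
where $\tilde\sigma_h^\mp$ is an independent copy of $\sigma_h^\mp$. Then $\EE\ell_h^++\EE\ell_h^-=m(h)$.

We use the same definitions for a L\'evy process $Y$, and write $\ell_h^\pm(Y)$, $m_Y(h)$ when needed. For stable $Y$, the variables $\ell_h^\pm(Y)$ are the lengths of the upward and downward $h$-slopes \cite[Section 4]{Ch}.

\begin{definition}
A L\'evy process $Y$ is \textbf{admissible} if it oscillates, $0$ is regular for $(0,\infty)$ and for $(-\infty,0)$, and there are $c,\delta>0$ with $|\EE e^{iuY_1}|\le e^{-c|u|^\delta}$ for $|u|\ge1$.
\end{definition}

The stable processes in (a) are admissible \cite[Chapters VI, VIII]{Be}.

\subsection{Some useful facts}
The letters $c,C$ denote positive constants that may depend on the law of $\xi$. For $\tau=\tau_h^\pm$, independence of increments gives
\begin{equation}\label{sub}
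\PP(\tau>s+t)\le\PP(\tau>s)\,\PP(\tau>t),
\end{equation}
where $s,t$ are integers in the case of a walk. Consequently $\PP(\tau\le s)\le s/\EE\tau$ and $\EE\tau^2\le C(\EE\tau)^2$. Also, any tight family of multiples of such times is bounded in $L^2$.

Define
\[
Q(h):=\EE\big(1\wedge \xi^2/h^2\big),\qquad Q^*(h):=Q(h)+h^{-1}|\EE(\xi;|\xi|\le h)|.
\]

\begin{fact}[Pruitt \cite{Pr}]\label{pruitt}
Up to universal constant factors, $Q^*(2h)\asymp Q^*(h)$, and the mean exit time of $S$ from $(-h,h)$ is $1/Q^*(h)$. Likewise, for a L\'evy process with triplet $(d,v,\Pi)$, the mean exit time from $(-1,1)$ is comparable to $(|d|+v+\int 1\wedge x^2\,\Pi(dx))^{-1}$.
\end{fact}

\begin{fact}[{\cite[Chapter VII]{JS}}]\label{array}
Suppose that $m_k\to\infty$, that $m_kQ^*(h_k)$ is bounded, and that $\lim_{N\to\infty}\limsup_k m_kQ(Nh_k)=0$. Then a subsequence of $(S_{\lfloor m_kt\rfloor}/h_k)_{t\ge0}$ converges in the Skorohod topology to a L\'evy process, and the characteristics converge. The last condition is not needed if the steps are first clipped to $[-3h_k,3h_k]$.
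\end{fact}

\begin{fact}\label{small}
If a L\'evy process has L\'evy measure $\Pi$, and $y>0$ is not an atom of $\Pi$, then $\PP(\tau_y^+\le t)/t\to\Pi(y,\infty)$ as $t\downarrow0$.
\end{fact}

For the last fact, separate the jumps of size larger than $\ep$. Two of them occur before $t$ with probability $O(t^2)$. Given $\eta>0$, the rest of the process oscillates by more than $\eta$ before $t$ with probability $o(t)$, provided $\ep$ is small enough.

\section{Preparation and proof of the Theorem}

We need three lemmata, which are proved in Section \ref{lemmata}.

\begin{lemma}\label{law}
\textup{(i)} We have $\PP(b_h=-x)=\PP(\ell_h^+>x)/m(h)$ for integers $x\ge0$, and $\PP(b_h=x)=\PP(\ell_h^-\ge x)/m(h)$ for integers $x\ge1$.

\textup{(ii)} Every sequence $h\to\infty$ has a subsequence along which $\ell_h^\pm/m(h)\Rightarrow\ell^\pm$ and $b_h/m(h)$ converges to the law with density \eqref{dens}. This density has essential supremum $1$.

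\textup{(iii)} $\PP(b_h\le0)\ge p(h/2)^2$ and $\PP(b_h>0)\ge(1-p(h/2))^2$.
\end{lemma}

\begin{lemma}\label{loc}
$(X_{\lfloor e^h\rfloor}-b_h)/m(h)\to0$ in probability as $h\to\infty$.
\end{lemma}

\begin{lemma}\label{cont}
Suppose that $(S_{\lfloor m_kt\rfloor}/h_k)_{t\ge0}\Rightarrow Y$, with $Y$ admissible. Then for every $y>0$ we have $\ell^\pm_{yh_k}/m_k\Rightarrow\ell_y^\pm(Y)$ and $m(yh_k)/m_k\to m_Y(y)$.
\end{lemma}

The core of the argument is the following rigidity statement, proved in Section \ref{hit}.

\begin{proposition*}
Let $Y$ be admissible, and suppose that the laws of $\ell_h^+(Y)/m_Y(h)$ and $\ell_h^-(Y)/m_Y(h)$ do not depend on $h>0$. Then $Y$ is strictly stable, and these two laws determine its index $\alpha$ and $\rho=\PP(Y_1>0)$.
\end{proposition*}

\medskip
\noindent\textbf{Proof of the Theorem:}
We often write $m$ for $m(h)$.

\step{Reduction to $b_h$.}
Suppose that $X_n/a_n$ converges to a law other than $\delta_0$. By Lemmata \ref{law}(ii) and \ref{loc}, each subsequential limit of $X_{\lfloor e^h\rfloor}/m(h)$ has a density with essential supremum $1$. So $a_{\lfloor e^h\rfloor}/m(h)$ stays away from $0$ and $\infty$, and the value of the supremum leaves only one possible limit point. Hence $b_h/m(h)$ converges in distribution.

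Conversely, if $b_h/m(h)$ converges, then $X_n/m(\log n)$ has the same limit. Finally, \eqref{dens} determines the laws of $\ell^\pm$. So $b_h/m(h)$ converges if and only if both $\ell_h^+/m(h)$ and $\ell_h^-/m(h)$ do.

\step{Sufficiency of \textup{(a)}.}
The sequence $c_n$ is regularly varying, and $S_{\lfloor nt\rfloor}/c_n\Rightarrow Y$ as a process. Choose $n=n(h)$ with $c_n\sim h$ and apply Lemma \ref{cont}. This also gives $m(c_n)/n\to m_Y(1)$.

\step{Sufficiency of \textup{(b)}.}
Call a step big if its modulus is at least $h$, and let $r:=\PP(|\xi|\ge h)$. The stretches between big steps, which we call gaps, are i.i.d., have geometric lengths, and are independent of the big steps. By slow variation, $\EE(|\xi|;|\xi|<h)=o(hr)$, and a big step has modulus larger than $2h$ with probability tending to one. So with probability tending to one, $\tau_h^+$ is the time of the first positive big step, and $\sigma_h^+$ is the location of the minimum in the gap just before it. The analogous statement holds for $\tau_h^-$ and $\sigma_h^-$.

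Let $S'$ be the walk whose steps have the law of $\xi$ given $|\xi|<h$, and let $j\sim t/r$. By Darling's theorem \cite{Da}, the step of largest modulus among the first $j$ dominates the sum of the others. This survives conditioning on the absence of big steps, an event whose probability tends to $e^{-t}$. Moreover, the points $(j\bar F(|\xi_i|),\operatorname{sgn}\xi_i)$, $i\le j$, with $\bar F(x):=\PP(|\xi|>x)$, converge to a Poisson process with independent signs, each positive with probability $\rho$. Hence $\PP(S'_j>0)\to\rho$ and $\PP(S_j'<0)\to1-\rho$.

By the Sparre Andersen identity \cite[XII.7--8]{Fe}, the part of a gap after its first minimum has a length with generating function
\[
s\mapsto\exp\Big\{-\sum_{j\ge1}\frac{(1-r)^j}{j}(1-s^j)\,\PP(S_j'\ge0)\Big\}.
\]
At $s=e^{-zr}$ this tends to $(1+z)^{-\rho}$. The part of a gap before its maximum has the same limit.

The number of positive big steps before the first negative one is asymptotically equal to $k$ with probability $\rho^k(1-\rho)$. Therefore
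\[
\EE e^{-zr\ell_h^+}\to(1+z)^{-2\rho}\sum_{k\ge0}\frac{\rho^k(1-\rho)}{(1+z)^k},\qquad rm(h)\to\frac1\rho+\frac1{1-\rho}.
\]
This is the first formula in \eqref{zero}. The second follows by symmetry.

\step{Sufficiency of \textup{(c)}.}
Say $\rho=1$. Then $\ep_h:=\PP(b_h>0)\to0$ by Lemma \ref{law}(iii), and each fixed point belongs to an upward slope with probability $1-\ep_h$. The observation on falls in Section \ref{defb} gives, for integers $s,t\ge0$,
\begin{gather*}
0\le\PP(\tau_h^->s)-\PP(b_h\le-s)\le2\ep_h,\\
\PP(\tau_h^->s+t)\ge\PP(\tau_h^->s)\PP(\tau_h^->t)-3\ep_h .
\end{gather*}
Together with \eqref{sub}, this shows that every subsequential limit of $-b_h/m$ is exponential. Its rate is $1$ by Lemma \ref{law}(ii), in agreement with \eqref{zero}.

\step{Necessity.}
Suppose that $b_h/m\Rightarrow\mu$. If $\mu$ is carried by a half-line, Lemma \ref{law}(iii) gives (c). Otherwise, that lemma gives
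\begin{equation}\label{two}
c\le p(h)\le1-c\qquad\text{for all large }h.
\end{equation}
We assume this from now on.

\step{Step 1: $m\asymp1/Q^*\asymp1/Q$.}
The times $\tau_h^\pm$ are at least the exit time from $(-h/2,h/2)$. By \eqref{two}, restarting $S$ at successive exits from intervals of radius $h$ produces a rise, and also a fall, within a geometric number of trials. Fact \ref{pruitt} gives $m\asymp1/Q^*$.

If $Q(h)/Q^*(h)\to0$ along a sequence, then $S_{\lfloor t/Q^*(h)\rfloor}/h$ converges to $t$ or to $-t$ along a subsequence. This contradicts \eqref{two}.

\step{Step 2: if for some $N$ we have $Q(Nh)\le Q(h)/2$ for all large $h$, then \textup{(a)} holds.}
By Step 1 and Fact \ref{array}, every sequence $h\to\infty$ has a subsequence along which $S_{\lfloor mt\rfloor}/h$ converges to a L\'evy process $Y$. Let $(d,v,\Pi)$ be its triplet, and put
\[
Q_Y(y):=\frac v{y^2}+\int\Big(1\wedge \frac{x^2}{y^2}\Big)\Pi(dx)=\lim m(h)Q(yh).
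\]
Then $Q_Y(1)>0$ and $Q_Y(y/N)\ge2Q_Y(y)$ for all $y>0$. Hence
\[
N^2y^{-2}\Big(v+\int_{|x|\le y}x^2\,\Pi(dx)\Big)\ge Q_Y(y/N)-Q_Y(y)\ge Q_Y(y)\ge cy^{-\delta}
\]
for $y\le1$, where $\delta:=\log2/\log N$. Taking $y=1/|u|$ gives the bound on the characteristic function required for admissibility.

By \eqref{two}, for every $y>0$ the process $Y$ exceeds $y/2$ before going below $-2y$ with probability at least $c$, and the same holds for $-Y$. Letting $y\to0$ and $y\to\infty$, the zero-one laws give regularity and oscillation. So $Y$ is admissible.

By Lemma \ref{cont}, $m_Y(1)=1$, and for every $y$ the variables $\ell_y^\pm(Y)/m_Y(y)$ have the laws determined by $\mu$. By the Proposition, $Y$ is strictly stable, with $(\alpha,\rho)$ determined by $\mu$. The condition $m_Y(1)=1$ fixes its scale. Thus $Y$ does not depend on the subsequence. So $S_{\lfloor m(h)t\rfloor}/h\Rightarrow Y$ and $m(yh)/m(h)\to y^\alpha$. Choosing $c_n$ with $m(c_n)\sim n$ gives (a).

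\step{Step 3: if there is no such $N$, then there are $c,c_+,c_->0$ with}
\begin{equation}\label{tails}
\frac1{c_+}+\frac1{c_-}=1,\qquad \mu(-\infty,-x)\ge ce^{-c_-x},\quad\mu(x,\infty)\ge ce^{-c_+x}\quad(x>0).
\end{equation}
For every $j\ge2$ there are arbitrarily large $h'$ with $Q(j^{2j}h')>Q(h')/2$. Cutting $[h',j^{2j}h']$ into $j$ pieces of equal ratio, we find a sequence $h\to\infty$ along which $Q(h/N)/Q(Nh)\to1$ for every fixed $N$. We work along this sequence.

We have $Q(h/4)-Q(4h)\ge\frac18h^{-2}\EE(\xi^2;|\xi|\le2h)$. By Step 1, it follows that $mh^{-2}\EE(\xi^2;|\xi|\le2h)\to0$. Also
\[
mh^{-1}|\EE(\xi;|\xi|\le h)|\le mQ^*(h/N)/N+m\,\PP(h/N<|\xi|\le h)\le C/N+o(1),
\]
with $C$ independent of $N$. So over $O(m)$ steps, with probability tending to one, the steps of modulus less than $h$ contribute an oscillation $o(h)$, and all other steps have modulus larger than $2h$.

Passing to a subsequence, let $m\PP(\pm\xi\ge h)\to c_\pm$. Then $\tau_h^\pm/m$ converges to an exponential variable of rate $c_\pm$. Uniform integrability gives $1/c_++1/c_-=1$.

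Consider the event that $[-(x+1)m,m]$ contains no step $\le-h$, while each of its two end intervals of length $m$ contains a step $\ge h$. Its probability tends to $e^{-c_-(x+2)}(1-e^{-c_+})^2$. Outside an event of vanishing probability, there is then no fall in the interval. The two steps are rises, so they lie in upward slopes, and therefore in the same one. Hence $b_h\le-xm$. This proves the first tail bound in \eqref{tails}, and the second is symmetric.

\step{Step 4: \eqref{tails} implies \textup{(b)}, with $\rho=1/c_-$.}
Now $h\to\infty$ without restriction. For integers $s,k\ge1$, \eqref{sub} gives
\[
\PP(\tau_h^->s)^k\ge\PP(\tau_h^->ks)\ge\PP(b_h\le-ks).
\]
Take $s=\lfloor xm\rfloor$, let $h\to\infty$, and then let $k\to\infty$. This gives $\liminf\PP(\tau_h^->xm)\ge e^{-c_-x}$. In the same way $\liminf\PP(\tau_h^+>xm)\ge e^{-c_+x}$. The integrals over $x>0$ of these two probabilities add up to $1=1/c_++1/c_-$. So neither bound has any slack, and $\tau_h^\pm/m$ converges to an exponential variable of rate $c_\pm$.

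Clip the steps to $[-3h,3h]$, which does not change $\tau^\pm_{yh}$ for $y\le3$. Let $Y$ be a subsequential limit of the clipped walk, rescaled as in Step 2, and let $\Pi$ be its L\'evy measure. For all but countably many $y\in(2,3)$, we have $\tau^\pm_{yh}/m\Rightarrow\tau^\pm_y(Y)$ and $\Pi\{\pm y\}=0$. Fix such a $y$. Since $m(yh)\asymp m(h)$, both $\tau_y^\pm(Y)$ are exponential.

By Fact \ref{small}, $\tau_y^+(Y)$ has rate $\Pi(y,\infty)$. It is at most the time of the first jump larger than $y$, which has the same law, so the two times are equal a.s. Therefore $Y$ with these jumps removed stays below $y$ forever, and a L\'evy process with this property is non-increasing. Similarly, $Y$ with its jumps below $-y$ removed is non-decreasing. Hence $Y$ is a compound Poisson process with all jumps of modulus larger than $2$.

The level $1$ is then a continuity point for the passage times, so $\Pi(0,\infty)=c_+$ and $\Pi(-\infty,0)=c_-$. As this holds for every subsequential limit,
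\[
m(h)\,\PP(\pm\xi>xh)\to c_\pm\qquad\text{for all }x\in(0,2).
\]
This is (b), with $\rho=c_+/(c_++c_-)=1/c_-$.

\step{The limit laws are distinct.}
Only the laws in (c) are carried by a half-line. Under (b) the function $Q$ is slowly varying, so the limit law satisfies \eqref{tails} by Step 3. By Step 4, every environment with that limit law satisfies (b), with the same $\rho$. Clearly (b) excludes (a). Finally, the laws in (a) determine $(\alpha,\rho)$ by the Proposition. \hfill$\blacksquare$

\medskip
The Corollary follows from the Theorem and the classical description of the normal domain of attraction \cite[XVII.5]{Fe}. For (ii), recall that $m$ is slowly varying in case (b), and that $m(c_n)/n\to m_Y(1)$ in case (a).

\section{Hitting times computations}\label{hit}

In this section $Y$ is admissible, $\underline Y$ and $\overline Y$ are its running infimum and supremum, and $m,\tau,\sigma,\ell$ refer to $Y$. We use the excursion theory of \cite[Chapters IV, VI]{Be} and \cite{GP}.

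Let $L^+,\nn^+$ be the local time at $0$ and the excursion measure of $Y-\underline Y$, and let $L^-,\nn^-$ be those of $\overline Y-Y$. By regularity, neither reflected process spends positive time at $0$. An excursion $\ep$ has lifetime $\zeta$, running supremum $\overline\ep_t$, height $H$, and passage times $T_h:=\inf\{t:\ep_t\ge h\}$. Put $k^\pm(q):=\nn^\pm(1-e^{-q\zeta})$. By the Wiener--Hopf factorization, we can normalize the local times so that $k^+(q)k^-(q)=q$.

For $h>0$ and $q\ge0$, define
\begin{gather*}
A^\pm(h,q):=\nn^\pm(e^{-qT_h};T_h<\zeta),\qquad B^\pm(h,q):=\nn^\pm\Big(\int_0^{T_h\wedge\zeta}e^{-qt}\,dt\Big),\\
K^\pm(h,q):=A^\pm+qB^\pm=\nn^\pm\big(1-e^{-q\zeta}1_{T_h=\infty}\big).
\end{gather*}
Also put
\[
\kappa^\pm(h):=K^\pm(h,0),\qquad\theta(h):=\kappa^+/\kappa^-,\qquad R^\pm(h,q):=A^\pm/K^\mp .
\]
The time $\sigma_h^\pm$ is the start of the first excursion that reaches $h$. So the exponential formula gives
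\begin{equation}\label{lt}
\EE e^{-q\sigma_h^\pm}=\frac{\kappa^\pm}{K^\pm},\qquad\EE e^{-q\tau_h^\pm}=\frac{A^\pm}{K^\pm},\qquad\EE e^{-q\ell_h^\pm}=\theta^{\mp1}R^\pm .
\end{equation}

After any time $T_y<\zeta$, an excursion evolves under $\nn^\pm$ as $\pm Y$ killed on leaving $(0,\infty)$. It therefore has a local time $\Lambda$ at its running supremum, normalized like $L^\mp$. Define measures on $(0,\infty)$ by
\[
\nu^\pm(dh,q):=\nn^\pm\Big(\int_0^\zeta e^{-qt}1_{\ep_t\in dh}\,d\Lambda_t\Big).
\]

\begin{lemma}\label{ode}
\textup{(i)} The functions $A^\pm,B^\pm,K^\pm$ are continuous in $h$, and as Stieltjes measures in $h$,
\[
dK^\pm=-A^\mp\nu^\pm,\qquad dA^\pm=-K^\mp\nu^\pm,\qquad dB^\pm=B^\mp\nu^\pm .
\]

\textup{(ii)} $K^+K^--A^+A^-=q$, and $m=1/(\kappa^+\kappa^-)$.

\textup{(iii)} If $\mathbf e$ is an independent exponential time of rate $q>0$, then
\[
\PP(\overline Y_{\mathbf e}-\underline Y_{\mathbf e}<h)=qB^+(h,q)B^-(h,q).
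\]

\textup{(iv)} For every measurable $\Phi\ge0$,
\[
\EE\int_0^\infty\Phi(t,Y_t,Y_t-\underline Y_t)\,dL^-_t=\nn^+\Big(\int_0^\zeta\Phi(t,\ep_t,\overline\ep_t)\,dt\Big).
\]
\end{lemma}

\begin{proof}
(i) By regularity, the ladder height processes are not compound Poisson. Their potential measures are therefore diffuse \cite[I.4]{Be}, and so are $\nu^\pm$.

Split an excursion into its sub-excursions below its running supremum. One that starts at height $h$ ends the whole excursion if and when its depth reaches $h$. The compensation formula gives
\[
\nn^\pm(e^{-q\zeta};H\in dh)=A^\mp\nu^\pm(dh,q),\qquad
\nn^\pm\Big(\int_0^\zeta e^{-qt}1_{\overline\ep_t\in dh}\,dt\Big)=B^\mp\nu^\pm(dh,q).
\]
These are the equations for $K^\pm$ and $B^\pm$. The one for $A^\pm=K^\pm-qB^\pm$ follows.

(ii) By (i), $K^+K^--A^+A^-$ is constant in $h$. It tends to $k^+(q)k^-(q)=q$ as $h\to\infty$. Hence $1-\EE e^{-q\tau_h^+}\EE e^{-q\tau_h^-}=q/(K^+K^-)$. Divide by $q$ and let $q\downarrow0$.

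(iii), (iv) Split the path on $[0,\mathbf e]$ at its minimum or at its maximum. The two pieces are independent \cite{GP}. The piece after the minimum, and the piece before the maximum, have the respective laws
\[
\frac q{k^+(q)}\,\nn^+\Big(\int_0^\zeta e^{-qt}1_{\ep|_{[0,t]}\in\,\cdot}\,dt\Big),\qquad
k^-(q)\,\EE\int_0^\infty e^{-qt}1_{Y|_{[0,t]}\in\,\cdot}\,dL_t^- .
\]
By the duality lemma \cite[II.1]{Be}, reversing the increments of the second piece gives the law of the first. Since $q/k^+=k^-$, this proves (iv).

The piece after the minimum has range less than $h$ with probability $qB^+/k^+$. By duality, the piece before the minimum does so with probability $qB^-/k^-$. The product is (iii).
\end{proof}

Fix $h$. Let $G$ be the Green operator of $Y$ killed on leaving $(0,h)$, and $G_q=G(1+qG)^{-1}$ the resolvent. Admissibility implies that $Y_t$ has a density bounded by $C(1+t^{-1/\delta})$. The survival probability decays exponentially, uniformly in the starting point. Hence $G^j$ has a bounded kernel for any integer $j>1/\delta$. We fix such a $j$.

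For a set $E\subset(0,h)$ of positive Lebesgue measure, we also have
\begin{equation}\label{irr}
G1_E>0\quad\text{everywhere on }(0,h).
\end{equation}
Indeed, $G1_E$ is continuous because $Y$ has densities, and it is not identically zero by duality. By regularity, for each $\ep>0$ there is $\eta>0$ such that $Y$ has positive probability of entering $(\eta,\ep)$ before leaving $(-\ep,\ep)$, and so does $-Y$. Repeating such moves, the killed process can reach any open subinterval, which gives \eqref{irr}. It can also exit at either end.

\begin{lemma}\label{mero}
As a function of $q$, each of $A^\pm,B^\pm,K^\pm$ and $I(h,q):=\int_0^hG_q1(x)\,dx$ extends to a quotient of two entire functions of finite order. There is $\lambda(h)>0$ such that each of them has a simple pole at $-\lambda(h)$ and no pole in $(-\lambda(h),\infty)$.
\end{lemma}

\begin{proof}
Let $\chi_q(dx):=\nn^+(\int_0^{T_h\wedge\zeta}e^{-qt}1_{\ep_t\in dx}\,dt)$. This is a finite non-zero measure on $(0,h)$, and the Markov property gives $\chi_q=\chi_0(1+qG)^{-1}$. Let $\phi(x)\in(0,1)$ be the probability of leaving $(0,h)$ upwards from $x$. Then
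\[
B^+=\chi_q(1),\qquad A^+=\kappa^+-q\chi_q(\phi),\qquad K^+=\kappa^++q\chi_q(1-\phi).
\]
Now write
\[
(1+qG)^{-1}=\big(1-(-q)^jG^j\big)^{-1}\sum_{i<j}(-qG)^i .
\]
For a bounded kernel on a bounded interval, Fredholm's formula expresses the resolvent kernel as the first minor divided by the determinant. By Hadamard's inequality, both are entire of order at most $2$, with bounds uniform in the space variables. This proves the first claim.

On $L^2(0,h)$, $G$ is a positive kernel operator with a compact power, and it is irreducible by \eqref{irr}. By Jentzsch's theorem \cite[V.5.2, V.6.6]{Sh}, its spectral radius $1/\lambda(h)$ is positive and is an algebraically simple eigenvalue. The corresponding eigenfunctions $\varphi$ of $G$ and $\hat\varphi$ of its adjoint are a.e.\ positive. Since $G^j$ has a bounded kernel, they are bounded, and $\varphi=\lambda G\varphi$ is positive everywhere by \eqref{irr}.

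So for bounded $g$, the function $\chi_q(g)$ has no pole in $(-\lambda,\infty)$ and at most a simple pole at $-\lambda$. The residue is a non-zero multiple of $\chi_0(\varphi)\int\hat\varphi g$, which is positive for $g=1$, $\phi$ and $1-\phi$. The same argument applies to $I$. It also applies to $-Y$, whose Green operator is the adjoint of $G$, so $\lambda$ is the same.
\end{proof}

\begin{lemma}\label{smooth}
For $k:=2j+1$ and every $q>0$, the measure $-\partial_q^k\nu^+(dh,q)$ has a continuous, strictly positive density on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let
\[
M(dx,dy):=\nn^+\Big(\int_0^\zeta \frac{t^j}{j!}e^{-qt}1_{\ep_t\in dx,\ \overline\ep_t\in dy}\,dt\Big).
\]
The measure $M(dx,(0,h))$ equals $\chi_qG_q^j$. So it has a bounded density $g_h$, which is a.e.\ positive on $(0,h)$ by \eqref{irr}. Disintegrating $M$ with respect to $x$, we can take $g_h(x)$ jointly measurable and non-decreasing in $h$. By Lemma \ref{ode}(i), $h\mapsto g_h$ is continuous in $L^1$.

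Let $\psi\ge0$ be a test function. In $-\int\psi(h)\,\partial_q^k\nu^+(dh,q)/k!$, write
\[
\frac{t^k}{k!}=\int_0^t\frac{s^j}{j!}\,\frac{(t-s)^j}{j!}\,ds ,
\]
and apply the Markov property at time $s$. Given $\ep_s=x$ and $\overline\ep_s=y$, the rest of the path contributes
\[
\EE\int_0^\infty\frac{t^j}{j!}e^{-qt}\,\psi(x+Y_t)\,1\{Y_t-\underline Y_t<x+Y_t,\ y<x+Y_t\}\,dL_t^- .
\]
By Lemma \ref{ode}(iv), the total is therefore
\begin{multline*}
\iint\psi(x+x')\,1\{y\vee y'<x+x'\}\,M(dx,dy)\,M(dx',dy')\\
=\int\psi(h)\int_0^hg_h(x)g_h(h-x)\,dx\,dh .
\end{multline*}
The inner integral is positive. It is continuous in $h$ because $g_h$ is locally uniformly bounded and continuous in $L^1$, and translations are continuous in $L^1$.
\end{proof}

\medskip
\noindent\textbf{Proof of the Proposition:}
Let $U^\pm(z):=\EE\exp(-z\ell_h^\pm/m(h))$ and $W:=U^+U^-$. Throughout, $z$ stands for $qm(h)$. By \eqref{lt} and Lemma \ref{ode}(ii),
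\begin{equation}\label{scal}
R^\pm(h,q)=\theta(h)^{\pm1}U^\pm(z),\qquad K^+K^-=\frac q{1-W(z)} .
\end{equation}
By Lemma \ref{mero}, $U^\pm$ are meromorphic in $\mathbb C$. The largest real pole $-z_0$ of $z/(1-W(z))$ is double, and
\[
\lambda(h)=z_0/m(h)\qquad\text{for all }h>0.
\]
So $1-W$ has a double zero at $-z_0$. The values $U^\pm(-z_0)$ are finite and non-zero, being ratios of residues.

We first show that $\theta$ is a power of $m$, and then that $m$ is a power of $h$.

\step{Step 1: two identities.}
Take $q>0$. Lemma \ref{ode}(i) gives
\[
d\log R^\pm=-\nu^\pm/R^\pm+R^\pm\nu^\mp,\qquad d\log(K^+/K^-)=R^+\nu^--R^-\nu^+ .
\]
Since $R^+R^-=W(z)<1$, we can solve for $\nu^\pm$. This yields
\[
\nu^+=-R^+\,\frac{d\log R^++W\,d\log R^-}{1-W^2},\qquad d\log\frac{K^+}{K^-}=\frac W{1+W}\,d\log\frac{R^+}{R^-}.
\]
Substituting \eqref{scal}, we obtain
\begin{align}
-\nu^+(dh,q)&=\theta\,\big[\Phi_1(z)\,d\log\theta+\Phi_2(z)\,d\log m\big],\label{id1}\\
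d\log\frac{K^+}{\theta K^-}&=-\Theta(z)\,d\log\theta+\Xi(z)\,d\log m,\label{id2}
\end{align}
where
\begin{align*}
\Phi_1&:=\frac{U^+}{1+W},&\Phi_2&:=\frac{zU^+}{1-W^2}\Big(\frac{W'}W-(1-W)\frac{(U^-)'}{U^-}\Big),\\
\Theta&:=\frac{1-W}{1+W},&\Xi&:=\frac{zW}{1+W}\Big(\log\frac{U^+}{U^-}\Big)'.
\end{align*}
Note that $\Theta$ and $\Xi$ are analytic near $0$ and vanish there. As measures, $|d\log\theta|\le d\log m$, because both $\kappa^\pm$ are non-increasing and $m=1/(\kappa^+\kappa^-)$.

\step{Step 2: $m$ and $\theta$ are $C^1$, and $m'>0$.}
At $-z_0$, the function $\Phi_1$ is regular and $\Phi_2$ has a pole. Also $\Phi_1$ is not a polynomial, since $\Phi_1(0)=1/2$ and $\Phi_1(+\infty)=0$. So the derivatives $\Phi_1^{(k)}$ and $\Phi_2^{(k)}$ are linearly independent.

Differentiate \eqref{id1} $k$ times in $q$. Near any given $h$, two suitable values of $q$ give an invertible linear system for $d\log\theta$ and $d\log m$. By Lemma \ref{smooth}, both measures have continuous densities. If $m'$ vanished at a point, so would $\theta'$, contradicting the positivity in Lemma \ref{smooth}.

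Since $m(0+)=0$ and $m(\infty)=\infty$, we can use $s=\log m(h)\in\mathbb R$ as a parameter. The function
\[
\gamma(s):=\frac{d\log\theta}{d\log m}
\]
is continuous, and $|\gamma|\le1$.

\step{Step 3: $\gamma$ is constant.}
Let $\Psi_s(z)$ be the value of $K^+/(\theta K^-)$ at $q=z/m(h)$. By Lemma \ref{mero}, $\Psi_s$ is a quotient of entire functions of finite order. By \eqref{lt}, $K^+/(\theta K^-)\to1$ as $h\to0$ with $q$ fixed. Integrating \eqref{id2} gives, for $z>0$,
\begin{equation}\label{psi}
\log\Psi_s(z)=\int_0^\infty\big[\Xi(ze^{-r})-\gamma(s-r)\Theta(ze^{-r})\big]\,dr .
\end{equation}
Fix $s_1,s_2$, and let $\Delta(r):=\gamma(s_1-r)-\gamma(s_2-r)$. Then
\[
\frac{\Psi_{s_1}}{\Psi_{s_2}}=e^{P},\qquad\text{where }P(z):=-\int_0^\infty\Delta(r)\,\Theta(ze^{-r})\,dr .
\]
This identity extends to any disc around $0$ in which $\Theta$ is analytic. There are two cases.

Suppose first that $\Theta$ has a pole. Let $z_1$ be one of smallest modulus, so that $\Theta(z_1e^{-\ep})\sim\beta\ep^{-l}$ as $\ep\downarrow0$, with $\beta\ne0$ and $l\ge1$. As $\Delta$ is bounded and continuous,
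\[
\frac d{d\ep}P(z_1e^{-\ep})=\beta\Delta(0)\ep^{-l}+o(\ep^{-l}).
\]
But $e^P$ is meromorphic, so $\ep$ times the left side tends to an integer, the order of $e^P$ at $z_1$. Hence $\Delta(0)=0$ if $l\ge2$, and $\beta\Delta(0)\in\ZZ$ if $l=1$. So the differences $\gamma(s_1)-\gamma(s_2)$ lie in a fixed discrete set. Being continuous, $\gamma$ is constant.

Suppose now that $\Theta$ is entire. Then $P$ is entire and $e^P$ has finite order, so $P$ is a polynomial by Hadamard's theorem. On the positive axis $0\le\Theta\le1$, so $P(z)=O(\log z)$ as $z\to+\infty$. Thus $P\equiv P(0)=0$. This means that
\[
J(z):=\int_0^\infty\gamma(s-r)\Theta(ze^{-r})\,dr
\]
does not depend on $s$. Equivalently, $\int_{-\infty}^s\gamma(r)\Theta(qe^r)\,dr=J(qe^s)$. Differentiating in $s$ gives $\gamma(s)\Theta(z)=zJ'(z)$ for all $s$ and $z>0$. Again $\gamma$ is constant.

By \eqref{psi}, $\Psi_s=\Psi$ does not depend on $s$. Combining this with \eqref{lt}, \eqref{scal} and $qB^\pm=K^\pm-A^\pm$, we get
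\begin{equation}\label{taus}
\EE e^{-q\tau_h^\pm}=U^\pm(z)\Psi(z)^{\mp1},\qquad B^+B^-=m(h)F(z),
\end{equation}
where
\[
F:=\frac{(1-U^+/\Psi)(1-U^-\Psi)}{z(1-W)} .
\]

\step{Step 4: $m(h)=m(1)h^\alpha$.}
By Lemma \ref{mero}, $F$ has no pole in $(-z_0,\infty)$, and near $-z_0$,
\[
F(z)=\frac{f_2}{(z+z_0)^2}+\frac{f_1}{z+z_0}+O(1),\qquad f_2\ne0 .
\]
The set of starting points from which $Y$ stays in $(0,h)$ up to time $\mathbf e$ has length $(h-\overline Y_{\mathbf e}+\underline Y_{\mathbf e})^+$. So Lemma \ref{ode}(iii) and \eqref{taus} give
\begin{equation}\label{range}
I(h,q)=\int_0^hm(y)F(qm(y))\,dy .
\end{equation}
This is where the linear scale of heights enters.

Change variable to $x=\lambda(y)=z_0/m(y)$, and write $|dy|=\eta(x)\,dx$. By Step 2, $\eta$ is positive and continuous. Take $h_0<h$ close to $h$. By analytic continuation of \eqref{range}, for non-real $q$ near $-\lambda(h)$,
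\[
I(h,q)-I(h_0,q)=\int_{\lambda(h)}^{\lambda(h_0)}\Big[\frac{f_2x/z_0}{(q+x)^2}+\frac{f_1}{q+x}\Big]\eta(x)\,dx+E(q),
\]
with $E$ analytic in a neighborhood of $-\lambda(h)$.

The integral is the Stieltjes transform of a compactly supported distribution, which on $(\lambda(h),\lambda(h_0))$ equals
\[
(f_2/z_0)(x\eta)'+f_1\eta .
\]
The left side is meromorphic in $q$. So it has no jump across some interval $(-\lambda(h)-\ep,-\lambda(h))$. By Stieltjes inversion, the distribution vanishes on $(\lambda(h),\lambda(h)+\ep)$.

Put $\beta_0:=f_1z_0/f_2$. We have shown that the continuous function $x^{1+\beta_0}\eta(x)$ is constant on a right neighborhood of each $x>0$. It is therefore constant. Since $h=\int_{\lambda(h)}^\infty\eta(x)\,dx$ is finite, $\beta_0>0$ and $h=C\lambda(h)^{-\beta_0}$. Thus $m(h)=m(1)h^\alpha$, with
\begin{equation}\label{alpha}
\alpha=\frac{f_2}{f_1z_0} .
\end{equation}

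\step{Step 5: $Y$ is strictly stable.}
By \eqref{taus}, $\tau_h^\pm$ has the law of $h^\alpha\tau_1^\pm$. By Fact \ref{small}, the two tails of the L\'evy measure $\Pi$ are $C_\pm h^{-\alpha}$ with $C_\pm\ge0$.

The processes $Y^{(u)}_t:=Y_{u^\alpha t}/u$, $u>0$, share the laws of $\tau_1^+$ and $\tau_1^-$. Their exit times from $(-1,1)$ are at least $\tau_1^+\wedge\tau_1^-$, so the means of these exit times are bounded below. By Fact \ref{pruitt}, the Gaussian coefficient $vu^{\alpha-2}$ and the drift of $Y^{(u)}$ are bounded over $u\in(0,\infty)$.

If $\Pi=0$, then $v>0$ by admissibility. This forces $\alpha=2$ and zero drift.

If $\Pi\ne0$, then $\alpha<2$, and so $v=0$. For $\alpha\ne1$, $Y$ is a strictly stable process plus a drift $d't$, and boundedness of $d'u^{\alpha-1}$ forces $d'=0$. For $\alpha=1$, the drift of $Y^{(u)}$ contains a non-zero multiple of $(C_+-C_-)\log u$, so $C_+=C_-$. In every case $Y$ is strictly stable.

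\step{Step 6: $U^\pm$ determine $(\alpha,\rho)$.}
For a stable process, $k^+(q)$ and $k^-(q)$ are multiples of $q^{1-\rho}$ and $q^\rho$ \cite[VIII.1]{Be}. Since $0\le K^\pm-k^\pm\le\kappa^\pm$, we get $\Psi(z)\sim Cz^{1-2\rho}$ as $z\to+\infty$.

If $Y$ has positive jumps, Fact \ref{small} and \eqref{taus} give $U^+(z)\sim Cz^{-2\rho}$. If it has none, then $1/\EE e^{-q\tau_1^+}$ is a Mittag-Leffler function (\cite[Proposition 2]{Pi}; see \cite[Section 4]{Ch}), and $U^+$ decays faster than any power. The same holds for $U^-$ and negative jumps, with $1-\rho$ in place of $\rho$. If there are no jumps, then $\rho=1/2$. So $U^\pm$ determine $\rho$.

Since $\int_0^\infty\Theta(ze^{-r})\,dr\sim\log z$, only one value of the constant $\gamma$ in \eqref{psi} is compatible with the growth of $\Psi$. So $U^\pm$ determine $\Psi$, then $F$, and then $\alpha$ by \eqref{alpha}. \hfill$\blacksquare$

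\begin{remark}
For Brownian motion with generator $d^2/dx^2$, we have $F(z)=z^{-1}\tanh^2(\sqrt z/2)$. Then $z_0=\pi^2$, $f_2=16$ and $f_1=8/\pi^2$, and \eqref{alpha} returns $\alpha=2$.
\end{remark}

\section{Some lemmata}\label{lemmata}

It remains to prove the three lemmata of Section 3.

\medskip
\noindent\textbf{Proof of Lemma \ref{law}:}
(i) The point $0$ is an $h$-minimum exactly when two independent events occur. The walk $(V(x))_{x\ge0}$ must reach $[h,\infty)$ before $(-\infty,0)$, and $(V(-x))_{x\ge1}$ must reach $[h,\infty)$ before $(-\infty,0]$. Given this, the construction in Section \ref{defb} shows that the distance to the next $h$-maximum has the law of $\ell_h^+$. The same holds for $h$-maxima, with $\ell_h^-$.

Minima and maxima alternate, so they have the same density $\iota$. By translation invariance, $\PP(b_h=-x)=\iota\,\PP(\ell_h^+>x)$ for $x\ge0$, and $\PP(b_h=x)=\iota\,\PP(\ell_h^-\ge x)$ for $x\ge1$. Summing over $x$ gives $\iota=1/m(h)$.

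(ii) By \eqref{sub}, $\EE(\ell_h^\pm)^2\le Cm^2$. As $m\to\infty$, the convergence follows from (i).

The sum of independent copies of $\ell_h^+$ and $\ell_h^-$ has the law of the sum of independent copies of $\tau_h^+$ and $\tau_h^-$. One of the latter has mean at least $m/2$, so the sum is at most $s$ with probability at most $2s/m$. In the limit, $\PP(\ell^+=0)\PP(\ell^-=0)=0$. Hence the density has essential supremum $1$.

(iii) With probability $p(h/2)^2$, the potential leaves $(-h/2,h/2)$ upwards on the right, at some $j>0$, and downwards on the left, at some $i<0$. Suppose that this happens and that $0$ belongs to a downward slope $[M,b]$. Such a slope contains no rise, so $M>i$ or $b<j$.

If $M>i$, then $V(M)<h/2$, so $V(b)<-h/2$ and $b>j$. Then $V(j)>V(M)$ with $j\in[M,b]$, which is impossible. The case $b<j$ is symmetric. This proves the first inequality, and the second is proved in the same way. \hfill$\blacksquare$

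\medskip
\noindent\textbf{Proof of Lemma \ref{cont}:}
By \eqref{lt} and Lemma \ref{ode}(i), $\EE\tau_y^\pm(Y)=B^\pm(y,0)/\kappa^\pm(y)$ is continuous in $y$. Since $\tau_y^\pm(Y)$ is monotone in $y$, it is a.s.\ continuous at each fixed $y$. Almost surely, $Y$ is also continuous at its one-sided local extrema, and it takes distinct values at distinct local minima and at distinct local maxima \cite[Lemma 3]{Ch}.

At such a path, $(\sigma_y^\pm,\tau_y^\pm)$ is continuous for the Skorohod topology. The continuous mapping theorem gives the convergence in distribution, and \eqref{sub} gives the convergence of the means. \hfill$\blacksquare$

\medskip
For Lemma \ref{loc} we need estimates on a single slope that hold without moment assumptions. Let $Z$ be $S$ or $-S$. Let $\zeta$ be the first $j\ge1$ with $Z_j<0$, or else the first $j\ge1$ with $Z_j\le0$. Let $T_y$ be the first time at which $Z\ge y$, and $\tau$ the first time at which $Z$ is at least $h$ below its running maximum. Write $\PP^h:=\PP(\,\cdot\mid T_h<\zeta)$, and write $\PP_x$ for the law of $Z$ started at $x$.

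\begin{lemma}\label{slope}
\textup{(i)} Under $\PP^h$, $\max_{j<\tau}Z_j-h\to\infty$ in probability as $h\to\infty$.

\textup{(ii)} $\lim_{L\to\infty}\limsup_{h\to\infty}\EE^h\sum_{L\le j<\tau}e^{-Z_j}=0$.

\textup{(iii)} $\EE^h\sum_{0\le i\le j<\tau}e^{Z_i-Z_j}\le Ce^h$.
\end{lemma}

\begin{proof}
Under $\PP^h$ we have $T_h<\tau$. At time $T_h$ the walk is at its running maximum, and it continues as an unconditioned copy. Since that copy is unbounded above, (i) follows.

Let $\kappa(y):=\PP(T_y<\zeta)$ for $y\ge0$. The strong Markov property at $T_x$, and monotonicity in the starting point, give
\[
\PP_x(T_y<\zeta)\le\kappa(y)/\kappa(x).
\]
Also, $\kappa(y+1)/\kappa(y)$ is at least the probability that $Z$ reaches $[1,\infty)$ before $(-\infty,-y]$, which tends to $1$. Hence $\kappa(x)\le Ce^{(y-x)/2}\kappa(y)$ for $0\le x\le y$.

Split the path at its minimum. This writes the Green measure of the walk killed on entering $(-\infty,0)$ as a convolution of the two ladder height renewal measures, each of which is bounded on unit intervals. So from $x\ge0$, the expected number of visits to a unit interval $I\subset[0,\infty)$ before $\zeta$ is at most $C(1+x\wedge\sup I)$. Applied to $h-Z$, this also bounds by $C(1+h-k)$ the expected number of visits to $[k,k+1)$ before $T_h$, from any point of $[k,h)$.

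Summing over unit intervals, we obtain for $0\le x<h$,
\begin{align}
\EE_x\sum_{j<\zeta}\frac{e^{-Z_j}}{\kappa(Z_j)}&\le C\sum_{k\ge0}(1+k)e^{-k/2}\le C,\label{g1}\\
\EE_x\sum_{j<\zeta\wedge T_h}e^{Z_j}&\le C\sum_{0\le k<h}e^k\frac{\kappa(k)}{\kappa(x)}(1+h-k)\le Ce^h\frac{\kappa(h)}{\kappa(x)} .\label{g2}
\end{align}

Consider first the path up to $T_h$. Under $\PP^h$, a path observed up to a time $j<T_h\wedge\zeta$ is weighted by $\PP_{Z_j}(T_h<\zeta)/\kappa(h)\le1/\kappa(Z_j)$. This weight is also at most $1/\kappa(h)$. So \eqref{g1} and \eqref{g2} give
\begin{gather*}
\EE^h\sum_{L\le j<T_h}e^{-Z_j}\le\EE\sum_{L\le j<\zeta}\frac{e^{-Z_j}}{\kappa(Z_j)},\\
\EE^h\sum_{i<T_h}e^{Z_i}\le Ce^h,\qquad\EE^h\sum_{i\le j<T_h}e^{Z_i-Z_j}\le Ce^h .
\end{gather*}
The first bound does not depend on $h$ and tends to $0$ as $L\to\infty$.

Now consider the unconditioned walk, and let $D_j:=\max_{i\le j}Z_i-Z_j$. Between strict ascending ladder epochs, $D$ is a copy of $-Z$ run until it becomes negative. Let $\hat\kappa$ be the corresponding function $\kappa$; it tends to $0$ at infinity. Put
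\[
\Gamma(x):=\EE\Big(\sum_{j<\tau}e^{Z_0-Z_j}\,\Big|\,D_0=x\Big).
\]
The ladder heights $H_i$ satisfy $\sum_i\EE e^{-H_i}<\infty$. So \eqref{g2}, applied to each ladder piece, gives $\Gamma(0)\le Ce^h\hat\kappa(h)$. Applied to the first piece, it then gives $\Gamma(x)\le Ce^{h-x}\hat\kappa(h)/\hat\kappa(x)$.

The expected number of pieces started before $\tau$ is $1/\hat\kappa(h)$. By Wald's identity and \eqref{g1},
\[
\EE\sum_{i\le j<\tau}e^{Z_i-Z_j}=\EE\sum_{i<\tau}\Gamma(D_i)\le Ce^h .
\]

Finally, under $\PP^h$ and given the path up to $T_h$, the sum $\sum_{T_h\le j<\tau}e^{-Z_j}$ has mean at most $e^{-h}\Gamma(0)\le C\hat\kappa(h)\to0$. This completes (ii). It also bounds the pairs $i<T_h\le j$ in (iii) by $Ce^h$. The other pairs were bounded above.
\end{proof}

\medskip
\noindent\textbf{Proof of Lemma \ref{loc}:}
Let $n:=\lfloor e^h\rfloor$, fix a large $N$, and put $g:=h-N$, $b:=b_g$ and $L:=\sqrt{m(g)}$. Let $M_-<b<M_+$ be the neighboring $g$-maxima. Let $M$ be the one that is an endpoint of the slope to which $0$ belongs.

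Condition on a given point being a $g$-minimum. Read outwards from that point, each of the two adjacent slopes is an initial part of the path $(Z_j)_{j<\tau}$ under $\PP^g$, and has the same maximum. The same holds at a $g$-maximum, after a change of sign.

The law of the environment seen from $b$ is the conditional law at a minimum, weighted by $(M_+-M_-)/m(g)$. This weight is bounded in $L^2$. So an event of conditional probability $\ep$ occurs at $b$ with probability at most $C\sqrt\ep$. The same applies at $M$. Also $\PP(|M|\le L)\le(2L+1)/m(g)\to0$.

By Lemma \ref{slope}, with probability at least $1-Ce^{-N/4}-o(1)$ the following hold:
\begin{gather}
V(M_\pm)-V(b)\ge h+N,\label{e1}\\
\sum_{b\le i\le j\le M_+}e^{V(i)-V(j)}+\sum_{M_-\le j\le i\le b}e^{V(i)-V(j)}\le e^{h-N/2},\label{e2}\\
\sum_{\substack{M_-\le x\le M_+\\ |x-b|\ge L}}e^{V(b)-V(x)}+\sum_{x\text{ between }0\text{ and }b}e^{V(x)-V(M)}=o(1).\label{e3}
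\end{gather}
Fix such an environment. By \eqref{e1}, $b$ is an $h$-minimum. Since every $h$-extremum is a $g$-extremum, $b=b_h$.

Let $\tilde X$ be the walk on $[M_-,M_++1]$ with conductance $e^{-V(x)}$ on the edge $\{x,x+1\}$. It agrees with $X$ until it hits an endpoint. Let $\pi(x)$ be the sum of the conductances at $x$.

By the resistance formula for hitting probabilities and \eqref{e3}, $\tilde X$ reaches $b$ before an endpoint with probability $1-o(1)$. The mean time to go from $i+1$ to $i$ is $e^{V(i)}\sum_{j>i}\pi(j)$, and the mean time to go from $i$ to $i+1$ is $e^{V(i)}\sum_{j\le i}\pi(j)$. By \eqref{e2}, the mean time to reach $b$ is at most $2e^{h-N/2}$. So $b$ is reached by time $n$, except with probability $4e^{-N/2}$.

Started from $b$, reversibility gives
\[
\PP(\tilde X_k=x\mid\omega)\le\pi(x)/\pi(b)\le\pi(x)e^{V(b)}\qquad\text{for all }k .
\]
By \eqref{e1}, an endpoint is then hit within $n$ steps with probability at most $2e^{-N}$. By \eqref{e3}, $|\tilde X_k-b|>L+1$ has probability $o(1)$, uniformly in $k$.

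Since $L\le\sqrt{m(h)}$, we conclude that
\[
\limsup_{h\to\infty}\PP\big(|X_n-b_h|>\sqrt{m(h)}+1\big)\le Ce^{-N/4}.
\]
Letting $N\to\infty$ finishes the proof. \hfill$\blacksquare$

\end{document}
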